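# A short proof of the core-matrix decomposition of the graph Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that the Laplacian of a labeled digraph with strongly connected components, scaled by its tree constants, factors through the incidence matrix of any auxiliary forest. The middle factor, called the core matrix, is invertible and has prescribed signs for chains and stars. We give a short, self-contained proof. In a suitable basis, the factorization is simply a formula for the entries of the core matrix. Invertibility then follows from a sum of squares. No kernel, image or rank of the Laplacian has to be determined. The proof also shows that the core matrix has a positive definite symmetric part, and it gives the sign of every entry for every auxiliary forest.

## 1. The theorem and previous work

Let $G=(V,E)$ be a finite simple digraph whose connected components $V_1,\dots,V_\ell$ are strongly connected. Each edge $i\to j$ has a label $k_{ij}>0$, and we put $k_{ij}=0$ for non-edges. The *Laplacian* $A_k$ has off-diagonal entries $(A_k)_{ji}=k_{ij}$ and zero column sums.

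The *weight* of a subgraph is the product of its labels. An *$i$-tree* is a spanning tree of the component of $i$ with all edges directed towards $i$. The *tree constant* $K_i$ is the total weight of the $i$-trees. Strong connectivity gives $K_i>0$.

An *auxiliary graph* $(V,\mathcal E)$ consists of one arbitrarily oriented tree on each vertex set $V_\lambda$. It need not be a subgraph of $G$. Its incidence matrix $D\in\mathbb R^{V\times\mathcal E}$ is defined by
$$(D^{\mathsf T}u)_{i\to j}=u_j-u_i .$$
The auxiliary graph is a *chain* if each of its trees is a directed path. It is a *star* if each tree consists of the edges from all its other vertices to one root.

**Theorem 1** (Müller [1, Theorem 4]). *For every auxiliary graph there is a unique matrix $M\in\mathbb R^{\mathcal E\times\mathcal E}$, the core matrix, such that*
$$A_k\operatorname{diag}(K)=-DMD^{\mathsf T}.$$
*It is block diagonal with respect to the components, is invertible, and has positive diagonal. Moreover:*

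1. *For a chain, all entries of $M$ are nonnegative.*
2. *For a star, $M$ has nonpositive off-diagonal entries and is diagonally dominant by rows and by columns.*

In [1], $D$ and $M$ are written $I_{\mathcal E}$ and $\mathcal A_{k,\mathcal E}$. Positivity of the diagonal is stated there only for chains and stars.

### The known proof

The only previous proof I know is Müller's. The later paper [2, §2.2] quotes the theorem from [1].

Müller works in one component and starts from three subspace identities, in which $I_E$ is the incidence matrix of $G$:

- $\ker A_k=\mathbb RK$, the kernel theorem for strongly connected graphs;
- $\operatorname{im}A_k=\operatorname{im}I_E$, following Feinberg and Horn [3];
- $\operatorname{im}I_E=\operatorname{im}D$, following Müller and Regensburger [4].

He factors out $D^{\mathsf T}$, determines the image of the remaining factor, factors out $D$, and obtains invertibility by comparing ranks. This does not yet give the entries of $M$. To find their signs, he constructs one left inverse of $D$ for chains and another for stars, and analyses the two resulting formulas.

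### What is new

The contribution is a simpler proof. In [1], block-sum formulas for $M$ are deduced in two special cases from the abstract existence theorem. We observe that a single block-sum formula is *equivalent* to the factorization, for every auxiliary graph. This removes the abstract existence argument, the three subspace identities behind it, and the two separate inverse constructions.

| Assertion | Proof in [1] | Proof here |
|---|---|---|
| Input on the Laplacian | $A_kK=0$ and the dimension of $\ker A_k$ | $A_kK=0$, proved below |
| Existence and uniqueness | Two image lemmas and two successive factorizations | Comparison on one basis |
| Entries of $M$ | A separate left inverse for each of two shapes | The same comparison, for all shapes |
| Invertibility | A rank comparison using the subspace identities | One sum of squares |
| Positive diagonal | Separate arguments for chains and stars | The same sum of squares |

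The individual tools are classical, and each is proved where it is used.

- The count giving $A_kK=0$ is the standard one; see [5, Chapter 6], [6, Lemma 1] and [1, Appendix A].
- Fundamental cuts of a tree are familiar from electrical network theory. See [7] for their use with symmetric Laplacians, and [8, Lemma 3.1] for a recent use of cut coordinates for matrices with zero row and column sums.
- The sum-of-squares identity for balanced Laplacians is standard in consensus theory [9]. Balanced Laplacians were applied to reaction networks in [10].
- Reading signs from zero row and column sums, as in Step 3 below, follows [1].

Section 2 is the entire proof and relies on no cited result. Sections 3 and 4 give consequences.

## 2. Proof of Theorem 1

Put $L=-A_k\operatorname{diag}(K)$ and $w_{ij}=K_ik_{ij}$. Then $L$ is block diagonal, with
$$L_{ji}=-w_{ij}\le0\quad(i\ne j),\qquad L_{ii}=\sum_j w_{ij}.$$
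For $P,Q\subseteq V$, let $\mathbf 1_P$ be the indicator vector of $P$. Write $L(P,Q)=\mathbf 1_P^{\mathsf T}L\mathbf 1_Q$ for the sum of the entries of $L$ in rows $P$ and columns $Q$.

**Step 0. The rows and columns of $L$ sum to zero.** For columns this holds by definition. For rows, consider the subgraphs $H$ that span one component of $G$, have exactly one edge leaving each vertex of that component, and contain exactly one directed cycle.

Adding an edge $i\to j$ of $G$ to an $i$-tree is a bijection onto the $H$ whose cycle uses that edge; its inverse deletes the edge. So $w_{ij}$ is the total weight of these $H$. A cycle through $i$ leaves $i$ once and enters it once. Hence $\sum_jw_{ij}=\sum_jw_{ji}$, which says that row $i$ sums to zero.

**Step 1. Existence and uniqueness.** Deleting an edge $e\in\mathcal E$ splits its tree into two parts. Let $T_e$ be the vertex set of the part containing the tail of $e$. The only auxiliary edge with exactly one end in $T_e$ is $e$, so
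$$D^{\mathsf T}\mathbf 1_{T_e}=-\delta_e,\qquad D^{\mathsf T}\mathbf 1_{V_\lambda}=0, \tag{1}$$
where $\delta_e$ is the unit vector at $e$. Applying $D^{\mathsf T}$ to a linear relation shows that the vectors $\mathbf 1_{T_e}$ and $\mathbf 1_{V_\lambda}$ are independent. There are $|\mathcal E|+\ell=|V|$ of them, so they form a basis of $\mathbb R^V$.

For an arbitrary matrix $M$, compare the bilinear forms of $L$ and $DMD^{\mathsf T}$ on this basis. Both vanish if either argument is some $\mathbf 1_{V_\lambda}$. On the pair $(\mathbf 1_{T_e},\mathbf 1_{T_f})$, their values are $L(T_e,T_f)$ and $M_{ef}$. Therefore
$$L=DMD^{\mathsf T}\quad\Longleftrightarrow\quad M_{ef}=L(T_e,T_f)\ \text{ for all }e,f\in\mathcal E. \tag{2}$$
Thus $M$ exists and is unique. It is block diagonal because $L$ is.

**Step 2. Invertibility and positive diagonal.** Let $0\ne b\in\mathbb R^{\mathcal E}$. By (1), $b=D^{\mathsf T}u$ for some $u$. This $u$ is nonconstant on some component, so $u_i\ne u_j$ for some edge $i\to j$ of $G$. Hence
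$$b^{\mathsf T}Mb=u^{\mathsf T}Lu=-\frac12\sum_{i,j}L_{ij}(u_i-u_j)^2>0. \tag{3}$$
For the second equality, expand the square: the terms $u_i^2$ and $u_j^2$ drop out by Step 0. So $M$ is invertible, and taking $b=\delta_e$ gives $M_{ee}>0$.

**Step 3. Signs.** For a chain, the sets $T_e$ within a component are nested. If $T_e\subseteq T_f$, then (2) and Step 0 give
$$M_{ef}=-L(T_e,V\setminus T_f)\ge0,\qquad M_{fe}=-L(V\setminus T_f,T_e)\ge0,$$
because these two blocks contain only off-diagonal entries of $L$.

For a star, $T_{i\to r}=\{i\}$. So (2) says that $M$ is $L$ with the rows and columns of the roots deleted. Its off-diagonal entries are therefore nonpositive. By Step 0,
$$L_{ii}=\sum_{j\ne i}|L_{ij}|=\sum_{j\ne i}|L_{ji}|.$$
Deleting the roots only removes terms from these sums, which proves diagonal dominance. $\qquad\blacksquare$

## 3. What else the proof gives

By (3), $M+M^{\mathsf T}$ is positive definite for every auxiliary graph. The same identity shows that $Lu=0$ only if $u$ is constant on each component. So the kernel theorem, which is an input in [1], is a by-product here.

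Formula (2) also identifies every entry of $M$, up to sign, with a flow
$$w(P,Q)=\sum_{i\in P,\ j\in Q}w_{ij}$$
between disjoint sets of vertices.

**Corollary 2.** *For every auxiliary graph, $M_{ee}=w(T_e,V\setminus T_e)$. For distinct edges $e,f$ of the same auxiliary tree, let $P$ be the side of $e$ not containing $f$, and let $Q$ be the side of $f$ not containing $e$. Then*
$$M_{ef}=\begin{cases}\phantom{-}w(Q,P)&\text{if $e$ and $f$ point the same way along a path containing both,}\\ -w(Q,P)&\text{otherwise.}\end{cases}$$
*In particular, $M_{ef}=0$ if and only if $G$ has no edge from $Q$ to $P$.*

*Proof.* For disjoint sets, $L(P,Q)=-w(Q,P)$. By Step 0, replacing one argument of $L(\cdot,\cdot)$ by its complement in the component reverses the sign. Complementing the first argument of $L(T_e,T_e)$ gives the formula for $M_{ee}$.

Now $T_e=P$ if $e$ points towards $f$, and otherwise $T_e$ is the complement of $P$ in the component. Likewise, $T_f=Q$ if $f$ points towards $e$, and otherwise $T_f$ is the complement of $Q$. Exactly one complement occurs precisely when $e$ and $f$ point the same way. $\square$

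This shows that the two shapes in Theorem 1 are essentially the only ones with their sign patterns.

**Corollary 3.** *Fix an oriented tree on $V$. Its core matrix is nonnegative for all strongly connected labeled digraphs on $V$ if and only if the tree is a chain. The off-diagonal entries are nonpositive for all such digraphs if and only if the tree is a star, or a star with all edges reversed.*

*Proof.* Sufficiency follows from Corollary 2. For necessity take $G$ complete, so that no entry of $M$ vanishes.

If $M\ge0$, no two tree edges share a head or share a tail. Hence the tree is a directed path.

If all off-diagonal entries are negative, the tree contains no path with three edges, since two of these would point the same way. So all edges meet in one vertex. They must all enter it or all leave it. $\square$

## 4. The application to mass-action systems

For completeness we derive the stability results of [1], following the argument of [1, Appendix C]. Other short proofs of the Horn–Jackson inequality are in [10, 12].

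Let $Y\in\mathbb R^{n\times V}$ have columns $y_i$. For $x\in\mathbb R^n_{>0}$, put $(x^Y)_i=\exp(y_i\cdot\ln x)$, and consider
$$\dot x=v(x)=YA_kx^Y.$$
Let $S$ be the span of the differences $y_j-y_i$ within components. Then $v(x)\in S$, and $S=\operatorname{im}(YD)$ for every auxiliary graph.

Suppose that $x^*>0$ is *complex balanced*, meaning $A_k(x^*)^Y=0$, and write $z=\ln(x/x^*)$. For a chain $\mathcal E$, let
$$C_{\mathcal E}=\{u\in\mathbb R^n: D^{\mathsf T}Y^{\mathsf T}u\ge0\}.$$
Sorting the numbers $y_i\cdot z$ in each component shows that some $C_{\mathcal E}$ contains $z$. Let $C(z)$ be the intersection of all these cones that contain $z$.

**Corollary 4.** *If $u$ and $z$ lie in a common cone $C_{\mathcal E}$, then $u\cdot v(x)\le0$. The inequality is strict if $u\in C(z)\setminus S^\perp$. If $z\in S^\perp$, then $x$ is complex balanced.*

*Proof.* Steps 1–3 use only $K>0$ and $A_kK=0$. They therefore apply with $(x^*)^Y$ in place of $K$. With the resulting core matrix $M$,
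$$A_kx^Y=-DMb,\qquad u\cdot v(x)=-a^{\mathsf T}Mb,$$
where $a=D^{\mathsf T}Y^{\mathsf T}u$ and $b=D^{\mathsf T}\exp(Y^{\mathsf T}z)$. If $z\in S^\perp$, then $b=0$, which proves the last assertion.

If $u,z\in C_{\mathcal E}$, then $a,b\ge0$. Since $M\ge0$,
$$u\cdot v(x)\le-\sum_eM_{ee}a_eb_e\le0.$$

Finally, let $u\in C(z)\setminus S^\perp$. Then $a_e>0$ for some $e=(i\to j)$. If $b_e=0$, exchanging $i$ and $j$ would give a chain whose cone contains $z$ but not $u$, contradicting $u\in C(z)$. So $M_{ee}a_eb_e>0$. $\square$

Taking $u=z$ gives the inequality of Horn and Jackson [11]: $z\cdot v(x)<0$ unless $x$ is complex balanced. More generally, $v(x)\in\Phi(z)$, where $\Phi(z)=\{0\}$ for $z\in S^\perp$ and otherwise
$$\Phi(z)=\{g\in S:\ u\cdot g<0\text{ for all }u\in C(z)\setminus S^\perp\}.$$
For $z\notin S^\perp$, every $g\in\Phi(z)$ satisfies $z\cdot g<0$.

The vector $z$ is the gradient of
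$$\sum_{s=1}^n\bigl(x_s\ln(x_s/x_s^*)-x_s+x_s^*\bigr),$$
which has its unique minimum at $x^*$. For positive $x\ne x^*$ in $x^*+S$, we have $z\cdot(x-x^*)>0$ and hence $z\notin S^\perp$. This function is therefore a strict Lyapunov function on the positive part of $x^*+S$. So $x^*$ is asymptotically stable there for every locally Lipschitz vector field that takes its value at $x$ in $\Phi(z)$.

**Remark (ties between monomials).** For $z\notin S^\perp$, the differential inclusion in [1] uses
$$F(z)=\operatorname{int}\bigcap_{\mathcal E:\,z\in C_{\mathcal E}}C_{\mathcal E}^{\mathrm{pol}},\qquad C^{\mathrm{pol}}=\{g:u\cdot g\le0\text{ for all }u\in C\},$$
with the interior taken in $S$. A nonzero linear functional on $S$ that is nonpositive on a set is negative on its interior. Hence $F(z)\subseteq\Phi(z)$, and the Lyapunov inequality of [1, Theorem 8] follows.

An enlargement of $F$ is needed to contain the mass-action field at ties. For $X_1\rightleftarrows0\rightleftarrows X_2$ with unit rates, we have $v(x)=(1-x_1,1-x_2)$ and $x^*=(1,1)$. At $x=(1,2)$, the point $z=(0,\ln2)$ lies in the cone $\{u_1\le0\le u_2\}$ of the chain $X_1\to0\to X_2$. But $v(x)=(0,-1)$ lies on the boundary of its polar cone.

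Thus the interior assertions of [1, Proposition 6 and Theorem 7] can fail on the boundary of a cone $C_{\mathcal E}$. Corollary 4 and $\Phi$ give versions that hold everywhere. The decomposition theorem is unaffected.

## References

1. S. Müller, *A new decomposition of the graph Laplacian and the binomial structure of mass-action systems*, arXiv:2205.11210. Statement numbers refer to the arXiv text.
2. S. Müller and G. Regensburger, *Sufficient conditions for linear stability of complex-balanced equilibria in generalized mass-action systems*, arXiv:2212.11039.
3. M. Feinberg and F. J. M. Horn, *Chemical mechanism structure and the coincidence of the stoichiometric and kinetic subspaces*, Arch. Rational Mech. Anal. 66 (1977), 83–97.
4. S. Müller and G. Regensburger, *Generalized mass-action systems and positive solutions of polynomial equations with real and symbolic exponents*, CASC 2014, Lecture Notes in Comput. Sci. 8660, 302–323; arXiv:1406.6587.
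5. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer, 1984.
6. M. Kandori, G. J. Mailath and R. Rob, *Learning, mutation, and long run equilibria in games*, Econometrica 61 (1993), 29–56.
7. D. Zelazo and M. Bürger, *On the definiteness of the weighted Laplacian and its connection to effective resistance*, arXiv:1408.2187.
8. T. Tao and B. Yang, *A uniform bound on optimal strategy length in water transport problem*, arXiv:2609.30932.
9. R. Olfati-Saber and R. M. Murray, *Consensus problems in networks of agents with switching topology and time-delays*, IEEE Trans. Automat. Control 49 (2004), 1520–1533.
10. S. Rao, A. van der Schaft and B. Jayawardhana, *A graph-theoretical approach for the analysis and model reduction of complex-balanced chemical reaction networks*, arXiv:1211.6643.
11. F. Horn and R. Jackson, *General mass action kinetics*, Arch. Rational Mech. Anal. 47 (1972), 81–116.
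12. M. Gopalkrishnan, *On the Lyapunov function for complex-balanced mass-action systems*, arXiv:1312.3043.
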